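\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dxt}{\,\mathrm d(x,t)}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfg}{\mathbf g}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfE}{\mathbf E}
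\newcommand{\bfF}{\mathbf F}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfJ}{\mathbf J}
\newcommand{\bfK}{\mathbf K}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfS}{\mathbf S}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bfeta}{\boldsymbol\eta}

\title{A Short Existence Proof for a Non-Newtonian\\ Diffuse Interface Model with Different Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Navier-Stokes/Cahn-Hilliard system for two incompressible power-law fluids of different densities in a bounded domain of $\R^d$, $d=2,3$. Abels and Breit proved that it has global weak solutions if the power-law exponent satisfies $p>\frac{2d+2}{d+2}$. We give a shorter proof, in which the limit of the viscous stress is identified by comparison with a linear Stokes flow in the whole space. No pressure is constructed, and neither the $L^\infty$-truncation nor the Lipschitz truncation is used. The same argument covers all $p>\frac{2d}{d+2}$ and does not require strict monotonicity.
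\end{abstract}

\section{Introduction}

This paper is concerned with the motion of two incompressible non-Newtonian fluids which mix in a thin layer. The composition of the mixture is described by an order parameter $\varphi$, which determines the density $\varrho=\varrho(\varphi)$. The other unknowns are the volume averaged velocity $\bfv$, the pressure $\pi$ and the chemical potential $\mu$. They solve
\begin{align}
\partial_t(\varrho\bfv)+\Div\big(\bfv\otimes(\varrho\bfv+\bfJ)\big)-R\tfrac{\bfv}2-\Div\bfS(\varphi,\bfD\bfv)+\nabla\pi&=-\Div(\nabla\varphi\otimes\nabla\varphi),\label{eq:1}\\
\Div\bfv&=0,\label{eq:2}\\
\partial_t\varphi+\bfv\cdot\nabla\varphi&=\Delta\mu,\label{eq:3}\\
\mu&=f'(\varphi)-\Delta\varphi\label{eq:4}
\end{align}
in $Q_T=\Omega\times(0,T)$, where $\Omega\subset\R^d$, $d=2,3$, is a bounded domain with exterior normal $\mathcal N$. Here $\bfD\bfv$ is the symmetric gradient, $\bfS$ is the viscous stress, $f$ is the homogeneous free energy density, and
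\[
\bfJ=-\varrho'(\varphi)\nabla\mu,\qquad R=-\nabla\big(\varrho'(\varphi)\big)\cdot\nabla\mu .
\]
The boundary and initial conditions are
\begin{equation}\label{eq:bc}
\bfv=0,\quad\partial_{\mathcal N}\varphi=\partial_{\mathcal N}\mu=0\quad\text{on }\partial\Omega\times(0,T),\qquad(\bfv,\varphi)|_{t=0}=(\bfv_0,\varphi_0).
\end{equation}
Multiplication of \eqref{eq:3} by $\varrho'(\varphi)$ gives the mass balance
\begin{equation}\label{eq:mass}
\partial_t\varrho+\Div(\varrho\bfv+\bfJ)=R .
\end{equation}
The system was introduced by Abels and Breit \cite{AB} as a non-Newtonian version of the model of Abels, Garcke and Gr\"un \cite{AGG}. The main example is the power law $\bfS(\varphi,\bfD\bfv)=2\nu(\varphi)|\bfD\bfv|^{p-2}\bfD\bfv$. As in \cite{AB}, the mobility and the interface parameter are normalized to $1$. This can always be achieved by multiplying $t,\bfv,\mu,f,\varrho$ and $\bfS$ by constants.

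The main difficulty in the existence theory is the passage to the limit in $\bfS$. For a single fluid and $p\geq\frac{3d+2}{d+2}$ the velocity is an admissible test function, and the monotonicity method of Ladyzhenskaya and Lions applies, see \cite{Lions}. The $L^\infty$-truncation lowers the bound to $p>\frac{2d+2}{d+2}$, see Frehse, M\'alek and Steinhauer \cite{FMS} and Wolf \cite{Wolf}. Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} reached $p>\frac{2d}{d+2}$ with the parabolic Lipschitz truncation. Solenoidal versions of this tool are due to Breit, Diening and Schwarzacher \cite{BDS} and to Lienstromberg, Schiffer and Schubert \cite{LSS}.

For two fluids of equal density, Abels, Diening and Terasawa \cite{ADT} obtained weak solutions for $p>\frac{2d}{d+2}$ by Lipschitz truncation. Newtonian fluids of different densities were treated in \cite{ADG}, and a related model with a transported density and $p>\frac52$ in \cite{LDG}. For \eqref{eq:1}--\eqref{eq:bc} the only existence proof known to us is that of \cite{AB}, which requires $p>\frac{2d+2}{d+2}$. It splits the pressure into three parts, proves compactness of the second derivatives of one of them, and tests the equation with $L^\infty$-truncations of a corrected momentum. Our aim is a proof without these steps.

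We work under the following hypotheses, in which $C,\omega>0$ and $\alpha\geq0$ are constants.
\begin{enumerate}
\item[(A1)] $f\colon\R\to\R$ is three times differentiable, with $|f'''(s)|\leq C(1+|s|)$ and $f''(s)\geq-\alpha$.
\item[(A2)] $\bfS\colon\R\times\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$ is continuous, and for all $s,\bfM,\bfB$
\begin{gather*}
|\bfS(s,\bfM)|\leq C(1+|\bfM|^{p-1}),\qquad\bfS(s,\bfM):\bfM\geq\omega|\bfM|^p-C,\\
\big(\bfS(s,\bfM)-\bfS(s,\bfB)\big):(\bfM-\bfB)\geq0 .
\end{gather*}
\item[(A3)] $\varrho\in C^2(\R)$, the functions $\varrho,\varrho',\varrho''$ are bounded, and $\inf\varrho>0$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain of class $C^4$, let $0<T<\infty$, and assume (A1)--(A3) with $\frac{2d}{d+2}<p<\infty$. Let $\bfv_0\in L^2_\sigma(\Omega)$ and $\varphi_0\in B^3_{2,4}(\Omega)$ with $\partial_{\mathcal N}\varphi_0|_{\partial\Omega}=0$. Then there are
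\begin{gather*}
\bfv\in L^\infty(0,T;L^2_\sigma(\Omega))\cap L^p(0,T;W^{1,p}_0(\Omega)^d),\\
\varphi\in W^{1,4}(0,T;L^2(\Omega))\cap L^4(0,T;H^4(\Omega)),\qquad\mu\in L^4(0,T;H^2(\Omega))
\end{gather*}
with the following properties. Equations \eqref{eq:3} and \eqref{eq:4} hold almost everywhere, the boundary conditions and $\varphi|_{t=0}=\varphi_0$ hold in the sense of traces, and
\begin{equation}\label{eq:weak}
\begin{aligned}
&\int_{Q_T}\Big(-\varrho\bfv\cdot\partial_t\bfeta-\bfv\otimes(\varrho\bfv+\bfJ):\nabla\bfeta-R\tfrac{\bfv}2\cdot\bfeta+\bfS(\varphi,\bfD\bfv):\bfD\bfeta\Big)\dxt\\
&\qquad=\int_\Omega\varrho(\varphi_0)\bfv_0\cdot\bfeta|_{t=0}\dx+\int_{Q_T}\nabla\varphi\otimes\nabla\varphi:\nabla\bfeta\dxt
\end{aligned}
\end{equation}
for all $\bfeta\in C_0^\infty(\Omega\times[0,T))^d$ with $\Div\bfeta=0$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{AB}. There it is assumed in addition that $p>\frac{2d+2}{d+2}$, that $\bfS$ is strictly monotone, and that $\bfS$ satisfies a Lipschitz condition in $s$. We have made explicit three conventions on which the proof in \cite{AB} relies as well: $\bfS$ is continuous in $\bfM$, ``strictly positive'' means $\inf\varrho>0$, and test functions have compact support.
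\end{remark}

The idea of the proof is the following. Up to a gradient and terms of lower order, the difference $\bfw$ between an approximate momentum and its limit solves $\partial_t\bfw=\Div\bfH$, where $\bfH$ is the difference of the stresses. Formally this gives $\int\bfH:\nabla\bfw\leq0$, which is what Minty's argument needs. We rewrite the equation as
\[
\partial_t\bfw-\lambda\Delta\bfw=\Div(\bfH-\lambda\nabla\bfw),\qquad\lambda=k^{p-2},
\]
replace the tensor on the right by zero where $|\nabla\bfw|+|\bfH|^{1/(p-1)}>k$, and solve the resulting linear problem. Its data are bounded, so its solution obeys the energy inequality. This solution is close to $\bfw$ by the $L^q$-estimate for the heat equation. We only need $\Div\bfw$ to be small, not zero, and so the variable density causes no extra work. The approximate solutions come from one system of ordinary differential equations. No separate existence theory for the Cahn-Hilliard equation and no fixed point argument are needed.

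The comparison argument is stated as a div-curl lemma (Lemma~\ref{lem:key}). We have not seen its proof elsewhere, but several ingredients are borrowed. For solenoidal fields a conclusion of this kind is obtained in \cite{BDS} by Lipschitz truncation, and the pressure is removed there by taking the curl, as it is here. Related div-curl lemmas are proved in \cite{ZP,CDM,BBS}; the last of these papers uses auxiliary linear Stokes problems in the steady case. Cutting off a sequence and restoring a differential constraint by a singular integral is a device of Fonseca and M\"uller \cite{FM}; see Schiffer and Xylander \cite{SX} for parabolic constraints and non-Newtonian fluids. The relation $\lambda=k^{p-2}$ is the intrinsic scaling of \cite{DiB,KL,DRW}, and the selection of one good level among many is common to the truncation methods, cf.\ \cite{DMS}. In the approximation we add a higher power to the stress, as in \cite{BDS}, and use the energy conserving form of the inertial terms known from numerical analysis \cite{GQ}.

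Section~\ref{sec:prelim} lists the linear results that we quote and recalls Minty's argument. Approximate solutions are constructed in Section~\ref{sec:approx}. Section~\ref{sec:main} contains the div-curl lemma and the proof of Theorem~\ref{thm:main}.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $(a\otimes b)_{ij}=a_ib_j$, $(\nabla\bfu)_{ij}=\partial_ju_i$, $(\Div\bfF)_i=\sum_j\partial_jF_{ij}$ and $\curl\bfu=\nabla\bfu-(\nabla\bfu)^T$. The dual exponent of $p$ is $p'$, and $\chi_A$ is the characteristic function of a set $A$. The space of smooth solenoidal fields with compact support in $\Omega$ is $C^\infty_{0,\sigma}(\Omega)$. Its closures in $L^2$ and $W^{1,r}$ are $L^2_\sigma(\Omega)$ and $W^{1,r}_{0,\sigma}(\Omega)$. We put
\begin{gather*}
H^2_{\mathcal N}=\{u\in H^2(\Omega):\partial_{\mathcal N}u|_{\partial\Omega}=0\},\qquad H^4_{\mathcal N}=\{u\in H^4(\Omega):u,\Delta u\in H^2_{\mathcal N}\},\\
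\X=W^{1,4}(0,T;L^2(\Omega))\cap L^4(0,T;H^4_{\mathcal N}).
\end{gather*}
By elliptic regularity, $\|u\|_{L^2}+\|\Delta^ju\|_{L^2}$ is an equivalent norm on $H^{2j}_{\mathcal N}$ for $j=1,2$.

We use the embeddings
\begin{equation}\label{eq:emb}
L^\infty(0,T;L^2)\cap L^p(0,T;W^{1,p}_0)\hookrightarrow L^{p\frac{d+2}d}(Q_T),\qquad\X\hookrightarrow\hookrightarrow C([0,T];C^1(\overline\Omega)).
\end{equation}
For the first see \cite[Chapter I, Proposition 3.1]{DiB}. The second one, which is compact, follows from $\X\hookrightarrow C([0,T];B^3_{2,4}(\Omega))$ \cite[Chapter III, Theorem 4.10.2]{Amann}, the compactness of $B^3_{2,4}(\Omega)\hookrightarrow C^1(\overline\Omega)$, and the Aubin-Lions-Simon lemma \cite[Corollary 4]{Simon}.

We quote three classical linear results. Let $1<q<\infty$ and $\R^d_T=\R^d\times(0,T)$.
\begin{enumerate}
\item[(L1)] \cite[Theorem 2.3]{DHP} For $\varphi_0$ as in Theorem~\ref{thm:main} and $F\in L^4(0,T;L^2(\Omega))$ there is a unique $u\in\X$ with $\partial_tu+\Delta^2u=F$ and $u(0)=\varphi_0$. It satisfies
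\[
\|u\|_{\X}\leq c\big(\|\varphi_0\|_{B^3_{2,4}}+\|F\|_{L^4(0,T;L^2)}\big).
\]
\item[(L2)] \cite[Chapters II, III]{Stein} The Riesz transforms are bounded on $L^q(\R^d)$. Hence so is the Helmholtz projection $\mathbb P=I-\nabla\Delta^{-1}\Div$. Since $\Delta\bfu=\Div\curl\bfu+\nabla\Div\bfu$, we also have
\[
\|\nabla\bfu\|_{L^q}\leq c\big(\|\curl\bfu\|_{L^q}+\|\Div\bfu\|_{L^q}\big)\qquad\text{for }\bfu\in W^{1,q}(\R^d)^d.
\]
\item[(L3)] \cite[Chapter IV, \S3]{LSU} For $\lambda>0$ let $\Gamma_\lambda$ be the heat kernel of $\partial_t-\lambda\Delta$, extended by zero to $t\leq0$, and let $*$ be convolution in space and time. If $F\in L^q(\R^d_T)$ is extended by zero, then $u=\Gamma_\lambda*F$ lies in $L^q(0,T;W^{2,q}(\R^d))$, solves $\partial_tu-\lambda\Delta u=F$ with $u(0)=0$, and
\[
\lambda\|\nabla^2u\|_{L^q(\R^d_T)}\leq c(d,q)\|F\|_{L^q(\R^d_T)} .
\]
\end{enumerate}
The constant in (L3) does not depend on $T$. Thus the general case follows from $\lambda=1$ by rescaling time. Moreover, for fixed $\lambda$,
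\begin{equation}\label{eq:compact}
F_n\wto0\ \text{ in }L^q(Q_T)\quad\Longrightarrow\quad\Gamma_\lambda*F_n\to0\ \text{ and }\ \nabla\Gamma_\lambda*F_n\to0\ \text{ in }L^q(\R^d_T).
\end{equation}
Indeed, $\Gamma_\lambda$ and $\nabla\Gamma_\lambda$ belong to $L^1(\R^d_T)$. By Young's inequality it is therefore enough to consider continuous kernels with compact support. For such a kernel the convolutions are uniformly bounded, vanish outside a fixed compact set, and tend to zero pointwise.

We use Minty's argument in the following local form, cf.\ \cite{Wolf}.

\begin{lemma}\label{lem:minty}
Let $\bfS$ satisfy (A2) with $1<p<\infty$. Assume that $\varphi_n\to\varphi$ uniformly in $Q_T$, that $\bfM_n\wto\bfM$ in $L^p(Q_T;\R^{d\times d}_{\rm sym})$, and that $\bfS_n=\bfS(\varphi_n,\bfM_n)\wto\bfT$ in $L^{p'}(Q_T)$. Let $0\leq\theta\in L^\infty(Q_T)$, and let $A_n\subset Q_T$ be measurable with $|Q_T\setminus A_n|\to0$. If
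\[
\limsup_{n\to\infty}\int_{A_n}\theta\,(\bfS_n-\bfT):(\bfM_n-\bfM)\dxt\leq0,
\]
then $\bfT=\bfS(\varphi,\bfM)$ almost everywhere in $\{\theta>0\}$.
\end{lemma}

\begin{proof}
For $\bfB\in L^p(Q_T;\R^{d\times d}_{\rm sym})$, monotonicity gives
\[
0\leq(\bfS_n-\bfT):(\bfM_n-\bfM)+(\bfS_n-\bfT):(\bfM-\bfB)+\big(\bfT-\bfS(\varphi_n,\bfB)\big):(\bfM_n-\bfB).
\]
We multiply by $\theta\chi_{A_n}$ and integrate. By dominated convergence, $\chi_{A_n}(\bfM-\bfB)$ converges strongly in $L^p$, and $\chi_{A_n}(\bfT-\bfS(\varphi_n,\bfB))$ converges strongly in $L^{p'}$. Hence
\[
\int_{Q_T}\theta\,\big(\bfT-\bfS(\varphi,\bfB)\big):(\bfM-\bfB)\dxt\geq0 .
\]
Now take $\bfB=\bfM\pm\tau\bfK$ with $\bfK$ bounded and symmetric, divide by $\tau>0$, and let $\tau\to0$.
\end{proof}

\section{The Approximated System}\label{sec:approx}

From now on the assumptions of Theorem~\ref{thm:main} are in force. Put $r=\max\{p,4\}$ and $\kappa=p\frac{d+2}d$. Since $\kappa>2$, we can fix $q$ with
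\[
1<q<\min\{p,r'\},\qquad\tfrac1q>\tfrac12+\tfrac1\kappa .
\]
For $0<\eps\leq1$ let $\bfS_\eps(s,\bfM)=\bfS(s,\bfM)+\eps|\bfM|^{r-2}\bfM$. This tensor satisfies (A2) with exponent $r$.

Choose finite dimensional spaces $V_1\subset V_2\subset\dots$ whose union is dense in $V_\infty=C^\infty_{0,\sigma}(\Omega)$ for the $C^1(\overline\Omega)$-norm. Let $Y_N\subset H^4_{\mathcal N}$ be the span of the first $N$ eigenfunctions of the Neumann Laplacian, let $\Pi_N$ be the $L^2$-orthogonal projection onto $Y_N$, and let $\Pi_\infty=I$. The projections commute with $\Delta$ on $H^2_{\mathcal N}$. They are bounded on $H^1(\Omega)$ and on $H^4_{\mathcal N}$, uniformly in $N$.

For $N\in\N\cup\{\infty\}$ we consider the equations
\begin{equation}\label{eq:CH}
\partial_t\varphi+\Pi_N(\bfv\cdot\nabla\varphi)=\Delta\mu,\qquad\mu=\Pi_Nf'(\varphi)-\Delta\varphi,\qquad\varphi(0)=\Pi_N\varphi_0,
\end{equation}
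and, for all $t\in[0,T]$ and $\bfeta\in V_N$,
\begin{equation}\label{eq:NS}
\int_\Omega\big((\varrho\bfv)(t)-\varrho(\varphi_0)\bfv_0\big)\cdot\bfeta\dx=\int_0^t\!\!\int_\Omega\big((\bfv\otimes\bfb-\bfT):\nabla\bfeta+\bfg\cdot\bfeta\big)\dx\,\dd\tau .
\end{equation}
Here and below
\begin{equation}\label{eq:bg}
\varrho=\varrho(\varphi),\qquad\bfb=\varrho\bfv-\varrho'(\varphi)\nabla\mu,\qquad\bfg=\tfrac12(\partial_t\varrho+\Div\bfb)\bfv+\mu\nabla\varphi .
\end{equation}
An \emph{$(N,\eps)$-solution} consists of a bounded map $\bfv\colon[0,T]\to L^2_\sigma(\Omega)$ in $L^r(0,T;W^{1,r}_{0,\sigma}(\Omega))$ and functions $\varphi\in\X$, $\mu\in L^4(0,T;H^2_{\mathcal N})$ which solve \eqref{eq:CH}--\eqref{eq:bg} with $\bfT=\bfS_\eps(\varphi,\bfD\bfv)$.

The mass balance \eqref{eq:mass} may fail for finite $N$, which is why $\bfg$ contains its left-hand side in place of $R$. Since $\bfv\otimes\bfb:\nabla\bfv=\frac12\bfb\cdot\nabla|\bfv|^2$, an integration by parts then gives
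\begin{equation}\label{eq:cancel}
\int_\Omega\big(\bfv\otimes\bfb:\nabla\bfv+\bfg\cdot\bfv\big)\dx=\int_\Omega\big(\tfrac12\partial_t\varrho\,|\bfv|^2+\mu\nabla\varphi\cdot\bfv\big)\dx\quad\text{for a.e. }t
\end{equation}
for all $(\bfv,\varphi,\mu)$ of the above regularity.

\begin{lemma}\label{lem:galerkin}
For $N\in\N$ and $0<\eps\leq1$ there is an $(N,\eps)$-solution with $(\bfv,\varphi)\in C^1([0,T];V_N\times Y_N)$. It satisfies
\begin{equation}\label{eq:kinetic}
\frac{\dd}{\dd t}\int_\Omega\tfrac12\varrho|\bfv|^2\dx+\int_\Omega\bfT:\bfD\bfv\dx=\int_\Omega\mu\nabla\varphi\cdot\bfv\dx
\end{equation}
and, with $C_0$ independent of $N$ and $\eps$,
\begin{equation}\label{eq:bound}
\sup_{t\in[0,T]}\|\bfv(t)\|_{L^2}+\|\nabla\bfv\|_{L^p(Q_T)}+\eps\|\bfD\bfv\|_{L^r(Q_T)}^r+\|\varphi\|_{\X}+\|\mu\|_{L^4(0,T;H^2)}\leq C_0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: energy estimate.}
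By \eqref{eq:CH}, $\mu$ and $\partial_t\varphi$ are continuous functions of $(\bfv,\varphi)\in V_N\times Y_N$, and hence so are $\bfb$ and $\bfg$. The form $\int_\Omega\varrho\,\bfu\cdot\bfeta\dx$ is positive definite on $V_N$. So \eqref{eq:CH} and the time derivative of \eqref{eq:NS} form an ordinary differential equation for $(\bfv,\varphi)$ with continuous right-hand side. Equation \eqref{eq:NS} at $t=0$ determines $\bfv(0)$, and $\|\bfv(0)\|_{L^2}\leq c\|\bfv_0\|_{L^2}$. Peano's theorem gives a local solution.

We test the time derivative of \eqref{eq:NS} with $\bfv$. Together with \eqref{eq:cancel} and
\[
\partial_t(\varrho\bfv)\cdot\bfv=\partial_t\big(\tfrac12\varrho|\bfv|^2\big)+\tfrac12\partial_t\varrho\,|\bfv|^2
\]
this yields \eqref{eq:kinetic}. As $f''\geq-\alpha$, there is $K>0$ with $f(s)+K(1+s^2)\geq s^2$ for all $s$. Let
\[
\mathcal E=\int_\Omega\Big(\tfrac12\varrho|\bfv|^2+\tfrac12|\nabla\varphi|^2+f(\varphi)+K(1+\varphi^2)\Big)\dx .
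\]
We test the first equation in \eqref{eq:CH} with $\mu+2K\varphi\in Y_N$ and add \eqref{eq:kinetic}. Since $\int_\Omega\varphi\,\bfv\cdot\nabla\varphi\dx=0$, we get
\[
\frac{\dd\mathcal E}{\dd t}+\int_\Omega\bfT:\bfD\bfv\dx=-\int_\Omega\big(|\nabla\mu|^2+2K\nabla\mu\cdot\nabla\varphi\big)\dx\leq2K^2\mathcal E .
\]
The value $\mathcal E(0)$ is bounded uniformly in $N$. By (A2) and the inequalities of Gronwall and Korn, $\sup_t\|\varphi(t)\|_{H^1}$ and the first three terms of \eqref{eq:bound} are bounded uniformly. In particular, the solution extends to $[0,T]$.

\textbf{Step 2: higher regularity.}
Since $f''$ is locally Lipschitz and $\partial_{\mathcal N}f'(\varphi)=f''(\varphi)\partial_{\mathcal N}\varphi=0$, we have $f'(\varphi(t))\in H^2_{\mathcal N}$. Thus
\[
\partial_t\varphi+\Delta^2\varphi=\Pi_NF,\qquad F=f''(\varphi)\Delta\varphi+f'''(\varphi)|\nabla\varphi|^2-\bfv\cdot\nabla\varphi .
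\]
Step 1, (A1), Sobolev's embedding and $\|\varphi\|_{H^2}^2\leq c\|\varphi\|_{H^1}\|\varphi\|_{H^3}$ show that at each time
\[
\|F\|_{L^2}\leq\|f''(\varphi)\|_{L^3}\|\Delta\varphi\|_{L^6}+\|f'''(\varphi)\|_{L^6}\|\nabla\varphi\|_{L^6}^2+\|\bfv\|_{L^2}\|\nabla\varphi\|_{L^\infty}\leq c\|\varphi\|_{H^3}.
\]
By interpolation with the $H^1$-bound, $\|F\|_{L^2}\leq\delta\|\varphi\|_{H^4}+c_\delta$ for every $\delta>0$. Let $u$ be given by (L1) for this $F$. Then $\varphi=\Pi_Nu$, because both solve the same linear initial value problem in $Y_N$. Hence $\|\varphi\|_{\X}\leq c\|u\|_{\X}\leq c\delta\|\varphi\|_{\X}+c_\delta$, and a small $\delta$ gives the bound for $\varphi$. Finally, \eqref{eq:CH} bounds $\mu$ and $\Delta\mu$ in $L^4(0,T;L^2)$.
\end{proof}

The next lemma serves for both limits $N\to\infty$ and $\eps\to0$.

\begin{lemma}\label{lem:limit}
Let $(\bfv_n,\varphi_n,\mu_n)$ be $(N_n,\eps_n)$-solutions which satisfy \eqref{eq:bound}, where $N_n\in\N\cup\{\infty\}$ and $N_n\to\infty$. Then, for a subsequence,
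\begin{gather*}
\varphi_n\to\varphi\ \text{ in }C([0,T];C^1(\overline\Omega)),\qquad\mu_n\to\mu\ \text{ in }L^2(0,T;H^1),\\
\bfv_n\to\bfv\ \text{ in }L^s(Q_T)\text{ for all }s<\kappa,\qquad\bfv_n(t)\wto\bfv(t)\ \text{ in }L^2_\sigma\text{ for all }t,\\
\bfv_n\otimes\bfb_n\to\bfv\otimes\bfb,\quad\bfg_n\wto\bfg,\quad\bfT_n\wto\bfT\quad\text{in }L^q(Q_T),
\end{gather*}
and $(\bfv_n,\varphi_n,\mu_n)$ converges weakly in $L^p(0,T;W^{1,p}_0)\times\X\times L^4(0,T;H^2_{\mathcal N})$. The limit solves \eqref{eq:CH}--\eqref{eq:bg} with $N=\infty$ and with this tensor $\bfT$.
\end{lemma}

\begin{proof}
The weak convergence of the triple and the strong convergence of $\varphi_n$ follow from \eqref{eq:bound} and \eqref{eq:emb}. By interpolation, $\varphi_n\to\varphi$ in $L^2(0,T;H^2)$. So $\mu_n\to f'(\varphi)-\Delta\varphi=\mu$ in $L^2(Q_T)$ and, by interpolation again, in $L^2(0,T;H^1)$.

The fields $\bfb_n$ and the functions
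\begin{equation}\label{eq:Rn}
\partial_t\varrho_n+\Div\bfb_n=\varrho'(\varphi_n)\big(\partial_t\varphi_n+\bfv_n\cdot\nabla\varphi_n-\Delta\mu_n\big)-\varrho''(\varphi_n)\nabla\varphi_n\cdot\nabla\mu_n
\end{equation}
are bounded in $L^2(Q_T)$, and $\bfv_n$ is bounded in $L^\kappa(Q_T)$. Moreover, $\bfS(\varphi_n,\bfD\bfv_n)$ is bounded in $L^{p'}(Q_T)$ and
\begin{equation}\label{eq:epsterm}
\big\|\eps_n|\bfD\bfv_n|^{r-1}\big\|_{L^{r'}(Q_T)}\leq\eps_n^{1/r}C_0^{1/r'} .
\end{equation}
By the choice of $q$ we may therefore assume that $\bfv_n\otimes\bfb_n$, $\bfg_n$ and $\bfT_n$ converge weakly in $L^q(Q_T)$.

Now \eqref{eq:NS} shows that $\int_\Omega(\varrho_n\bfv_n)(t)\cdot\bfeta\dx$ converges for every $t$ and every $\bfeta\in\bigcup_{N\in\N}V_N$. If $\bfu$ is the difference of two weak cluster points of $\bfv_n(t)$ in $L^2_\sigma$, it follows that $\int_\Omega\varrho(\varphi(t))\bfu\cdot\bfeta\dx=0$. By density we may take $\bfeta=\bfu$, so $\bfu=0$. Thus $\bfv_n(t)$ converges weakly in $L^2_\sigma$, and hence strongly in $H^{-1}$, for every $t$. Since $p>\frac{2d}{d+2}$, the embedding $W^{1,p}_0\hookrightarrow L^2$ is compact, and Ehrling's lemma gives
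\[
\|\bfv_n-\bfv_m\|_{L^p(0,T;L^2)}\leq\delta+c_\delta\|\bfv_n-\bfv_m\|_{L^p(0,T;H^{-1})}\qquad\text{for every }\delta>0 .
\]
The last norm tends to zero as $n,m\to\infty$, by dominated convergence. So $\bfv_n\to\bfv$ in $L^p(0,T;L^2)$, and hence in $L^s(Q_T)$ for $s<\kappa$.

Consequently $\bfb_n\to\bfb$ in $L^2(Q_T)$. The functions \eqref{eq:Rn} converge to $\partial_t\varrho+\Div\bfb$ as distributions, and hence weakly in $L^2(Q_T)$. This gives the stated limits of $\bfv_n\otimes\bfb_n$ and $\bfg_n$. We can now pass to the limit in \eqref{eq:CH} and \eqref{eq:NS}, and the latter extends to all $\bfeta\in V_\infty$ by density.
\end{proof}

\begin{theorem}\label{thm:approx}
For every $0<\eps\leq1$ there is an $(\infty,\eps)$-solution which satisfies \eqref{eq:bound}.
\end{theorem}

\begin{proof}
We fix $\eps$ and apply Lemma~\ref{lem:limit} to the solutions $(\bfv_N,\varphi_N,\mu_N)$ of Lemma~\ref{lem:galerkin}. By \eqref{eq:bound} and Korn's inequality we also have $\bfv_N\wto\bfv$ in $L^r(0,T;W^{1,r}_{0,\sigma})$ and $\bfT_N\wto\bfT$ in $L^{r'}(Q_T)$. The limit satisfies \eqref{eq:bound} by lower semicontinuity. It remains to show that $\bfT=\bfS_\eps(\varphi,\bfD\bfv)$.

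Since $r\geq4$, we have $\bfv\in L^4(Q_T)$, and so $\bfv\otimes\bfb$ and $\bfg$ lie in $L^{4/3}(Q_T)\subset L^{r'}(Q_T)$. Hence \eqref{eq:NS} holds for all $\bfeta\in W^{1,r}_{0,\sigma}$. Let $0\leq\theta\in C_0^\infty(0,T)$ and let $h>0$ be small. We subtract \eqref{eq:NS} at time $t$ from \eqref{eq:NS} at time $t+h$, insert $\bfeta=h^{-1}\theta(t)\bfv(t)$, and integrate in $t$. If a plus marks the values at $t+h$, then
\[
(\varrho^+\bfv^+-\varrho\bfv)\cdot\bfv\leq\tfrac12\big(\varrho^+|\bfv^+|^2-\varrho|\bfv|^2\big)+\tfrac12(\varrho^+-\varrho)|\bfv|^2 .
\]
As $\partial_t\varrho$ and $|\bfv|^2$ lie in $L^2(Q_T)$, the limit $h\to0$ gives
\[
\int_{Q_T}\theta\big((\bfv\otimes\bfb-\bfT):\nabla\bfv+\bfg\cdot\bfv\big)\dxt\leq\frac12\int_{Q_T}(\theta\,\partial_t\varrho-\theta'\varrho)|\bfv|^2\dxt .
\]
We use first \eqref{eq:cancel}, and then \eqref{eq:kinetic} with the strong convergences of Lemma~\ref{lem:limit}, to obtain
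\begin{align*}
\int_{Q_T}\theta\,\bfT:\bfD\bfv\dxt&\geq\int_{Q_T}\big(\tfrac12\theta'\varrho|\bfv|^2+\theta\mu\nabla\varphi\cdot\bfv\big)\dxt\\
&=\lim_{N\to\infty}\int_{Q_T}\theta\,\bfT_N:\bfD\bfv_N\dxt .
\end{align*}
So Lemma~\ref{lem:minty} applies to $\bfS_\eps$ with exponent $r$ and $A_N=Q_T$. Since $\theta$ is arbitrary, the claim follows.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

In the limit $\eps\to0$ the velocity need not be an admissible test function. The following div-curl lemma takes the place of the energy identity.

\begin{lemma}\label{lem:key}
Let $1<p<\infty$ and $1<q<\min\{p,p'\}$. Let the vector fields $\bfw_n,\bfa_n$ and the matrix fields $\bfH_n,\bfG_n$ satisfy
\begin{equation}\label{eq:curl}
\partial_t\curl\bfw_n=\curl\big(\Div(\bfH_n+\bfG_n)+\bfa_n\big)\quad\text{in }\mathcal D'(Q_T).
\end{equation}
Assume that
\begin{gather*}
\nabla\bfw_n\wto0\ \text{ in }L^p(Q_T),\qquad\bfH_n\wto0\ \text{ in }L^{p'}(Q_T),\qquad\bfa_n\wto0\ \text{ in }L^q(Q_T),\\
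\bfw_n\to0,\quad\Div\bfw_n\to0,\quad\bfG_n\to0\quad\text{in }L^q(Q_T).
\end{gather*}
Then for every $\zeta\in C_0^\infty(Q_T)$ with $0\leq\zeta\leq1$ there are a subsequence and measurable sets $A_n\subset Q_T$ such that $|Q_T\setminus A_n|\to0$ and
\[
\limsup_{n\to\infty}\int_{A_n}\zeta^2\,\bfH_n:\nabla\bfw_n\dxt\leq0 .
\]
\end{lemma}

\begin{proof}
The functions $\gamma_n=|\nabla\bfw_n|+|\bfH_n|^{1/(p-1)}$ are bounded in $L^p(Q_T)$. For a level $k>0$ put
\[
\lambda=k^{p-2},\qquad A=A_{n,k}=\{\gamma_n\leq k\},\qquad B=Q_T\setminus A,\qquad\bfF_n=\bfH_n-\lambda\nabla\bfw_n .
\]
With $\beta(s)=s+s^{p-1}$ we have
\begin{equation}\label{eq:beta}
|\bfH_n|+\lambda|\nabla\bfw_n|\leq k^{p-1}\beta(\gamma_n/k).
\end{equation}
Products with $\zeta$ are extended by zero, and $\|\cdot\|_q$ is the norm of $L^q(\R^d_T)$. Constants $c$ do not depend on $n$ or $k$. We write $o(1)$ for terms which tend to zero as $n\to\infty$ with $k$ fixed.

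\textbf{Step 1: the linear flow.}
Let
\[
\bfz_n=\mathbb P\Div\big(\Gamma_\lambda*(\zeta\chi_A\bfF_n)\big).
\]
The field $\zeta\chi_A\bfF_n$ is bounded and has compact support. By (L2) and (L3), $\bfz_n$ lies in $L^s(0,T;W^{1,s}(\R^d))$ for all $1<s<\infty$, and
\[
\partial_t\bfz_n=\mathbb P\Div(\zeta\chi_A\bfF_n+\lambda\nabla\bfz_n),\qquad\Div\bfz_n=0,\qquad\bfz_n(0)=0 .
\]
In particular $\partial_t\bfz_n\in L^2(0,T;H^{-1}(\R^d))$, so we may test with $\bfz_n$. In terms of the error $\bfE_n=\nabla\bfz_n-\zeta\chi_A\nabla\bfw_n$ the result is
\[
\int_{\R^d_T}(\zeta\chi_A\bfH_n+\lambda\bfE_n):(\zeta\chi_A\nabla\bfw_n+\bfE_n)\dxt=-\tfrac12\|\bfz_n(T)\|_{L^2}^2\leq0 .
\]
We expand the product and drop the term $\lambda|\bfE_n|^2$. H\"older's inequality and \eqref{eq:beta} give
\begin{equation}\label{eq:step1}
\int_A\zeta^2\,\bfH_n:\nabla\bfw_n\dxt\leq k^{p-1}\|\beta(\gamma_n/k)\|_{L^{q'}(A)}\|\bfE_n\|_q .
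\end{equation}

\textbf{Step 2: estimate of the error.}
By \eqref{eq:curl},
\[
(\partial_t-\lambda\Delta)\curl\bfw_n=\curl\Div(\bfF_n+\bfG_n)+\curl\bfa_n .
\]
We multiply by $\zeta$ and move $\zeta$ under the derivatives, using $\zeta\,\partial u=\partial(\zeta u)-u\,\partial\zeta$ for first derivatives and
\[
\zeta\,\partial_i\partial_ju=\partial_i\partial_j(\zeta u)-\partial_i(u\,\partial_j\zeta)-\partial_j(u\,\partial_i\zeta)+u\,\partial_i\partial_j\zeta .
\]
This gives
\[
(\partial_t-\lambda\Delta)(\zeta\curl\bfw_n)=\curl\Div(\zeta\bfF_n+\zeta\bfG_n)+\bfK_n^0+\sum_{j=1}^d\partial_j\bfK_n^j\quad\text{in }\mathcal D'(\R^{d+1}).
\]
The entries of $\bfK_n^0,\dots,\bfK_n^d$ are linear combinations of the entries of $\nabla\bfw_n$, $\bfH_n$, $\bfG_n$ and $\bfa_n$, with coefficients in $C_0^\infty(Q_T)$ that do not depend on $n$. Hence $\bfK_n^j\wto0$ in $L^q(Q_T)$ for $j=0,\dots,d$.

As $\zeta\curl\bfw_n$ has compact support, it equals the convolution of the right-hand side with $\Gamma_\lambda$. We subtract $\curl\bfz_n$ and use $\curl\mathbb P=\curl$:
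\[
\zeta\curl\bfw_n-\curl\bfz_n=\curl\Div\big(\Gamma_\lambda*(\zeta\chi_B\bfF_n+\zeta\bfG_n)\big)+\Gamma_\lambda*\bfK_n^0+\sum_{j=1}^d\partial_j\Gamma_\lambda*\bfK_n^j .
\]
Since $\bfG_n$ and $\bfw_n$ tend to zero in $L^q$, (L3) and \eqref{eq:compact} imply
\[
\|\curl(\zeta\bfw_n-\bfz_n)\|_q\leq c\lambda^{-1}\|\bfF_n\|_{L^q(B)}+o(1).
\]
Moreover, $\|\Div(\zeta\bfw_n-\bfz_n)\|_q=\|\Div(\zeta\bfw_n)\|_q=o(1)$. By (L2), the last displayed bound therefore holds for $\nabla(\zeta\bfw_n-\bfz_n)$ as well. Now
\[
\bfE_n=\nabla(\bfz_n-\zeta\bfw_n)+\bfw_n\otimes\nabla\zeta+\zeta\chi_B\nabla\bfw_n .
\]
With \eqref{eq:beta} and $\lambda^{-1}k^{p-1}=k$ we conclude that
\begin{equation}\label{eq:step2}
\|\bfE_n\|_q\leq ck\,\|\beta(\gamma_n/k)\|_{L^q(B)}+o(1).
\end{equation}

\textbf{Step 3: choice of the level.}
Let $\Phi(s)=\beta(s)^{q'}$ for $0\leq s\leq1$ and $\Phi(s)=\beta(s)^q$ for $s>1$. We insert \eqref{eq:step2} into \eqref{eq:step1}. Since $\beta(\gamma_n/k)\leq2$ on $A$, and $xy\leq x^{q'}+y^q$ for $x,y\geq0$, we find
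\begin{equation}\label{eq:step3}
\int_{A_{n,k}}\zeta^2\,\bfH_n:\nabla\bfw_n\dxt\leq cI_n(k)+o(1),\qquad I_n(k)=k^p\int_{Q_T}\Phi(\gamma_n/k)\dxt .
\end{equation}
By Fubini's theorem and the substitution $s=\gamma_n/k$,
\[
\int_0^\infty I_n(k)\,\frac{\dd k}k=\int_{Q_T}\gamma_n^p\dxt\ \int_0^\infty\frac{\Phi(s)}{s^p}\,\frac{\dd s}s .
\]
The last integral is finite, because $q<\min\{p,p'\}$ implies
\[
q\max\{1,p-1\}<p<q'\min\{1,p-1\}.
\]
Fatou's lemma now shows that $\int_0^\infty\liminf_nI_n(k)\,\frac{\dd k}k<\infty$. Hence for every $j\in\N$ there is $k_j\geq j$ with $\liminf_nI_n(k_j)<1/j$. We choose $n_1<n_2<\dots$ such that, for $k=k_j$ and $n=n_j$, both $I_n(k)$ and the term $o(1)$ in \eqref{eq:step3} are less than $1/j$. The sets $A_{n_j,k_j}$ have the required properties, since $|Q_T\setminus A_{n_j,k_j}|\leq ck_j^{-p}$ by Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
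\textbf{Step 1: passage to the limit.}
Let $(\bfv_n,\varphi_n,\mu_n)$ be the solutions from Theorem~\ref{thm:approx} for $\eps_n=1/n$. Lemma~\ref{lem:limit} provides a subsequence and a limit $(\bfv,\varphi,\mu,\bfT)$. This limit has the regularity stated in the theorem. It satisfies \eqref{eq:3}, \eqref{eq:4}, the boundary conditions and $\varphi(0)=\varphi_0$. In particular \eqref{eq:mass} holds, so that
\[
\bfb=\varrho\bfv+\bfJ,\qquad\bfg=R\tfrac{\bfv}2+\mu\nabla\varphi=R\tfrac{\bfv}2-\Div(\nabla\varphi\otimes\nabla\varphi)+\nabla\big(f(\varphi)+\tfrac12|\nabla\varphi|^2\big).
\]
Given $\bfeta$ as in the theorem, we use $\partial_t\bfeta(t)$ as a test function in \eqref{eq:NS} and integrate by parts in $t$. This gives \eqref{eq:weak} with $\bfT$ in place of $\bfS(\varphi,\bfD\bfv)$.

\textbf{Step 2: identification of the stress.}
We apply Lemma~\ref{lem:key} to
\begin{align*}
\bfw_n&=\varrho_n\bfv_n-\varrho\bfv,&\bfH_n&=\bfS(\varphi_n,\bfD\bfv_n)-\bfT,\\
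\bfa_n&=\bfg_n-\bfg,&\bfG_n&=\eps_n|\bfD\bfv_n|^{r-2}\bfD\bfv_n-\bfv_n\otimes\bfb_n+\bfv\otimes\bfb .
\end{align*}
Let us check its assumptions. The exponent $q$ is admissible because $r'\leq p'$. By \eqref{eq:NS}, the distribution $\partial_t\bfw_n-\Div(\bfH_n+\bfG_n)-\bfa_n$ vanishes on solenoidal test fields. The fields $\partial_j\psi\,e_i-\partial_i\psi\,e_j$ with $\psi\in C_0^\infty(Q_T)$ then give \eqref{eq:curl}. Lemma~\ref{lem:limit} and \eqref{eq:epsterm} show that $\bfG_n\to0$, $\bfa_n\wto0$ and $\bfH_n\wto0$ in $L^q(Q_T)$. Being bounded in $L^{p'}(Q_T)$, the sequence $\bfH_n$ tends weakly to zero there too. Finally, $\varrho_n\to\varrho$ in $C([0,T];C^1(\overline\Omega))$, and $\bfv_n\to\bfv$ in $L^p(Q_T)$ since $p<\kappa$. Thus $\bfw_n\to0$ in $L^p(Q_T)$ and
\begin{equation}\label{eq:grad}
\nabla\bfw_n-\varrho\nabla(\bfv_n-\bfv)=(\varrho_n-\varrho)\nabla\bfv_n+\bfv_n\otimes\nabla\varrho_n-\bfv\otimes\nabla\varrho\to0\quad\text{in }L^p(Q_T).
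\end{equation}
It follows that $\nabla\bfw_n\wto0$ and, by taking the trace, that $\Div\bfw_n\to0$ in $L^p(Q_T)$.

Now let $\zeta\in C_0^\infty(Q_T)$ with $0\leq\zeta\leq1$, and take the subsequence and the sets $A_n$ from Lemma~\ref{lem:key}. By \eqref{eq:grad} and the symmetry of $\bfH_n$,
\[
\limsup_{n\to\infty}\int_{A_n}\zeta^2\varrho\,\big(\bfS(\varphi_n,\bfD\bfv_n)-\bfT\big):(\bfD\bfv_n-\bfD\bfv)\dxt\leq0 .
\]
Lemma~\ref{lem:minty} with $\theta=\zeta^2\varrho$ gives $\bfT=\bfS(\varphi,\bfD\bfv)$ almost everywhere in $\{\zeta>0\}$. As $\zeta$ is arbitrary, this holds almost everywhere in $Q_T$, and \eqref{eq:weak} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
H.~Abels and D.~Breit.
Weak solutions for a non-Newtonian diffuse interface model with different densities.
{\em Nonlinearity}, 29:3426--3453, 2016. arXiv:1509.05663.

\bibitem{ADG}
H.~Abels, D.~Depner, and H.~Garcke.
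Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities.
{\em J. Math. Fluid Mech.}, 15:453--480, 2013.

\bibitem{ADT}
H.~Abels, L.~Diening, and Y.~Terasawa.
Existence of weak solutions for a diffuse interface model of non-Newtonian two-phase flows.
{\em Nonlinear Anal. Real World Appl.}, 15:149--157, 2014.

\bibitem{AGG}
H.~Abels, H.~Garcke, and G.~Gr\"un.
Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities.
{\em Math. Models Methods Appl. Sci.}, 22:1150013, 2012.

\bibitem{Amann}
H.~Amann.
{\em Linear and Quasilinear Parabolic Problems, Volume 1}.
Birkh\"auser, Basel, 1995.

\bibitem{BDS}
D.~Breit, L.~Diening, and S.~Schwarzacher.
Solenoidal Lipschitz truncation for parabolic PDEs.
{\em Math. Models Methods Appl. Sci.}, 23:2671--2700, 2013.

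\bibitem{BBS}
M.~Bul\'{\i}\v{c}ek, J.~Burczak, and S.~Schwarzacher.
A unified theory for some non-Newtonian fluids under singular forcing.
{\em SIAM J. Math. Anal.}, 48:4241--4267, 2016.

\bibitem{CDM}
S.~Conti, G.~Dolzmann, and S.~M\"uller.
The div-curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$.
{\em C. R. Math. Acad. Sci. Paris}, 349:175--178, 2011.

\bibitem{DHP}
R.~Denk, M.~Hieber, and J.~Pr\"uss.
Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data.
{\em Math. Z.}, 257:193--224, 2007.

\bibitem{DiB}
E.~DiBenedetto.
{\em Degenerate Parabolic Equations}.
Springer, New York, 1993.

\bibitem{DMS}
L.~Diening, J.~M\'alek, and M.~Steinhauer.
On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications.
{\em ESAIM Control Optim. Calc. Var.}, 14:211--232, 2008.

\bibitem{DRW}
L.~Diening, M.~R\r{u}\v{z}i\v{c}ka, and J.~Wolf.
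Existence of weak solutions for unsteady motions of generalized Newtonian fluids.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 9:1--46, 2010.

\bibitem{FM}
I.~Fonseca and S.~M\"uller.
$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures.
{\em SIAM J. Math. Anal.}, 30:1355--1390, 1999.

\bibitem{FMS}
J.~Frehse, J.~M\'alek, and M.~Steinhauer.
On existence results for fluids with shear dependent viscosity -- unsteady flows.
In {\em Partial Differential Equations (Praha, 1998)}, pages 121--129. Chapman \& Hall/CRC, Boca Raton, 2000.

\bibitem{GQ}
J.-L. Guermond and L.~Quartapelle.
A projection FEM for variable density incompressible flows.
{\em J. Comput. Phys.}, 165:167--188, 2000.

\bibitem{KL}
J.~Kinnunen and J.~L. Lewis.
Very weak solutions of parabolic systems of $p$-Laplacian type.
{\em Ark. Mat.}, 40:105--132, 2002.

\bibitem{LSU}
O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva.
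{\em Linear and Quasilinear Equations of Parabolic Type}.
American Mathematical Society, Providence, 1968.

\bibitem{LDG}
F.~Li, X.~Duan, and Z.~Guo.
Well-posedness for a diffuse interface model of non-Newtonian two-phase flows.
arXiv:2511.08876, 2025.

\bibitem{LSS}
C.~Lienstromberg, S.~Schiffer, and R.~Schubert.
A variational approach to the Navier-Stokes equations with shear-dependent viscosity.
arXiv:2312.03546, 2023.

\bibitem{Lions}
J.-L. Lions.
{\em Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}.
Dunod, Paris, 1969.

\bibitem{SX}
S.~Schiffer and E.~Xylander.
A variational view on constitutive laws in parabolic problems.
arXiv:2506.23910, 2025.

\bibitem{Simon}
J.~Simon.
Compact sets in the space $L^p(0,T;B)$.
{\em Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\bibitem{Stein}
E.~M. Stein.
{\em Singular Integrals and Differentiability Properties of Functions}.
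Princeton University Press, Princeton, 1970.

\bibitem{Wolf}
J.~Wolf.
Existence of weak solutions to the equations of non-stationary motion of non-Newtonian fluids with shear rate dependent viscosity.
{\em J. Math. Fluid Mech.}, 9:104--138, 2007.

\bibitem{ZP}
V.~V. Zhikov and S.~E. Pastukhova.
Lemmas on compensated compactness in elliptic and parabolic equations.
{\em Tr. Mat. Inst. Steklova}, 270:110--137, 2010.

\end{thebibliography}

\end{document}
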